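\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wel}{\mathrm{Wel}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Near-Efficient Auctions under Arbitrary Aftermarkets,\\ Without a Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When bidders can trade after an auction, speculation and tacit collusion can make its equilibria inefficient. Babaioff, Immorlica, Li and Lucier showed that the discriminatory auction keeps a $1-1/e$ fraction of the optimal welfare whatever the aftermarket. We show that the loss can be made arbitrarily small. For every finite set of possible valuations and every $\epsilon>0$, we give an auction that obtains a $1-\epsilon$ fraction of the optimal welfare in every Bayes-Nash equilibrium, for every aftermarket and all independent value distributions. The auction uses no information about the distributions or the aftermarket, and valuations may have arbitrary complements. Its bids and payments can be published. It keeps secret a self-assessment by each bidder, which it elicits through a small chance of cancelling the sale. Some secrecy is necessary: if everything is disclosed, every finite auction loses a constant fraction of the welfare, and among auctions that always sell the whole supply the bound $1-1/e$ is optimal. Finally, entry fees make our auction's expected deficit arbitrarily small while keeping participation approximately rational.
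\end{abstract}

\section{Introduction}

An auction rarely has the last word on who consumes the goods it sells. Winners can resell, and bidders who expect resale bid differently. A speculator may outbid the real users of a good in order to sell it to them later. Those users may stay out because they expect a share of the speculator's profit. Even the second-price auction has inefficient equilibria of this kind \citep{gt06,gtz09}.

\citet{bill} asked which auctions keep their welfare guarantees when the designer neither controls nor knows the aftermarket. They proved that guarantees obtained from smoothness survive. This gives a $1-1/e$ fraction of the optimal welfare for the discriminatory multi-unit auction. They also obtained $1/2$ from posted prices and from reserves, if the designer knows the expected optimal welfare. Their motivating application is the sale of emission allowances, where losing a third of the surplus would be serious. We ask the question that their work leaves open: \emph{must a designer who knows neither the value distributions nor the aftermarket lose a constant fraction of the welfare?}

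The answer depends on whether the auctioneer can keep a secret.

\paragraph{A Model of Aftermarkets.}
We use the combined markets of \citet{bill}. Bidders with independent private valuations take part in an auction, receive signals about what happened, and then enter a \emph{trade mechanism}. This is any procedure for reallocating the goods that were sold in which participation is voluntary and no money comes from outside. It may screen, ration, or arrange side payments among many parties. An auction is \emph{prior-free} if its rules depend only on the set of possible valuations. We want guarantees for all distributions, all trade mechanisms and all equilibria.

\paragraph{Full Disclosure Rules Out Efficiency.}
The guarantees of \citet{bill} hold no matter what is disclosed after the auction. We first show that no guarantee of this kind can approach full efficiency.

\medskip\noindent\textbf{Theorem} (informal). If actions and valuations are disclosed before the aftermarket, then every finite prior-free auction with $n\ge2$ bidders has a perfect Bayesian equilibrium that loses at least $1/16$ of the optimal welfare. An auction that always sells the whole supply cannot guarantee more than a $1-(1-1/n)^n$ fraction for identical items, or more than $1/n$ for general valuations.

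\medskip
The aftermarket can reward bidders for playing an equilibrium that belongs to a different prior. The auctioneer cannot tell the two situations apart, and the gains from trade pay for the rewards.

\paragraph{An Auction that is Nearly Efficient under Every Aftermarket.}
Our main result is that this obstacle disappears when one part of each bidder's message stays sealed.

\medskip\noindent\textbf{Theorem} (informal). For every finite set of possible valuations and every $\epsilon>0$, there is a prior-free auction such that, for every product distribution and every trade mechanism, every Bayes-Nash equilibrium of the combined market obtains at least $1-\epsilon$ times the optimal expected welfare.

\medskip
The best prior-free guarantee that we know of in the literature is $1-1/e$, and it requires decreasing marginal values or a similar restriction. The theorem allows arbitrary complements. It extends to bounded continuous valuations by rounding.

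The auctioneer cannot see what a bidder will gain from resale or side payments. But there is one outcome in which she knows that gain. If the sale is cancelled there is nothing to trade, and the aftermarket is worth zero to everyone. Our auction therefore asks each bidder for the price at which she would agree to cancel the sale, and with a small probability it buys her out. Her answer stays secret whenever the sale goes ahead, so no one can reward her for distorting it. It reveals her total expected payoff, including whatever the aftermarket gives her.

Bidders move in order, and each receives the assessment of the next one as a bonus. Each bidder then cares about the payoffs of all later bidders. Since she can always bid truthfully and stay out of the aftermarket, backward induction shows that the first assessment is on average about as large as the optimal welfare. Along the equilibrium path the bonuses telescope, so the same average is also about the realized welfare.

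\paragraph{Paying for the Bonuses.}
Like a Groves mechanism without entry fees, this auction runs a deficit. The deficit is not the source of its efficiency. If each bidder's entry fee is named by another bidder, the expected deficit and the expected violation of interim individual rationality can both be made arbitrarily small (Section~\ref{sec:fees}).

\paragraph{Scope.}
Our theorem describes what is possible, and is not a practical proposal. The auction computes optimal allocations, makes some payments to bidders, and uses large transfers in rare events. Some of its incentives are very small, so the guarantee concerns exact equilibria. The seller must be able to commit to a cancellation. Unlike the smoothness bound, our result needs independent valuations. We leave the correlated case open.

\subsection{Additional Related Work}

\paragraph{Auctions with Resale.}
\citet{gt06} and \citet{gtz09} construct speculative and collusive equilibria of standard auctions. \citet{cs19} maximize revenue against unknown resale opportunities, given the prior. \citet{cp06} and \citet{dw20} design disclosure for a known aftermarket. We consider welfare in all equilibria, with both the prior and the aftermarket unknown. The bound $1-1/e$ combines the reduction of \citet{bill} with the smoothness results of \citet{st13} and \citet{dk13}.

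\paragraph{Team Mechanisms.}
Paying an agent the payoffs of others goes back to \citet{gr73}. \citet{me04} does this with payoffs that are reported after they are realized. \citet{as13} and \citet{clrt} pay agents for the changes that their reports cause in expected welfare. In the mechanism of \citet{clrt}, truthful agents secure utilities that add up to the optimal welfare. Such guarantees survive a voluntary aftermarket, but they are computed from the prior. The prior-free version of \citet{cs25} secures lower levels. Our backward induction is close in spirit to these works, with elicited assessments in place of computed expectations. Paying each agent the next agent's bid is the bucket brigade of \citet{ho85}; see \citet{ch20} for an equilibrium analysis in reinforcement learning.

\paragraph{Elicitation and Secrecy.}
Our buyout is the procedure of \citet{bdm}, applied to the right to cancel the sale. Eliciting information through unlikely outcomes is standard in virtual implementation \citep{am92}. The idea that an unverifiable message cannot be bought underlies receipt-free voting \citep{bt94}. Our lower bounds use the instances familiar from the correlation gap \citep{ad12}.

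\section{Preliminaries}

\subsection{The Allocation Problem}

There are $n$ risk-neutral agents with quasi-linear utilities and a finite set of items. An allocation $x=(x_1,\dots,x_n)$ gives the agents disjoint bundles. Agent $i$ has a private valuation $v_i$ over bundles, which is monotone and has $v_i(\emptyset)=0$. Valuations are bounded and are drawn from a product distribution $F=\times_iF_i$, known to the agents but not to the designer. Multi-unit auctions are the case of identical items.

We write $v(x)=\sum_iv_i(x_i)$, $\opt(v)=\max_xv(x)$ and $\wel(F)=\E_{v\sim F}[\opt(v)]$. For a partial profile $h=(t_1,\dots,t_k)$ of valuations, $\opt(h)=\max_x\sum_{j\le k}t_j(x_j)$. This is zero when $k=0$ and does not decrease when $h$ is extended. Finally, $\opt(v\mid x)$ is the highest welfare of an allocation that uses only the items allocated in $x$.

\subsection{Mechanisms}

An \emph{auction} maps a profile of actions to a lottery over allocations and payments. Payments may have either sign. The auction is \emph{finite} if its action sets are finite.

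\begin{definition}
A \emph{trade mechanism} maps an initial allocation $x$ and a profile of actions to a lottery over a final allocation $y$ and bounded payments $q_1,\dots,q_n$, subject to the following conditions.
\begin{itemize}
\item \emph{No new goods:} $y$ uses only items allocated in $x$.
\item \emph{Weak budget balance:} $\sum_iq_i\ge0$.
\item \emph{Voluntary participation:} for every $i$, $v_i$ and $x$, agent $i$ has an \emph{opt-out} action that ensures $\E[v_i(y_i)-q_i]\ge v_i(x_i)$ against all actions of the others.
\end{itemize}
\end{definition}

The last two conditions are those of \citet{bill}. The first is part of their informal description of a secondary market. We state it because our auction relies on it.

\subsection{The Combined Market}

The auction is run first. Each agent then observes the allocation, her own payment, and a signal drawn by a \emph{signaling protocol}. Finally the trade mechanism is run from the auction's allocation. An agent's utility is $v_i(y_i)-q_i$ minus her auction payment. Welfare is $\E[v(y)]$. Under \emph{full disclosure}, the signals reveal all auction actions and all valuations to everyone.

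A strategy maps an agent's valuation to a distribution over \emph{plans}. A plan consists of an auction action and a map from her observations to an aftermarket action. Our positive results hold for all Bayes-Nash equilibria (BNE). The equilibria in our negative results are perfect Bayesian (PBE).

\section{Welfare Loss under Full Disclosure}\label{sec:loss}

The next theorem places no restriction on the auction's messages or payments. In parts (a) and (b) there are $m\ge1$ identical items, and agent $i$ has value $\theta_ik/m$ for $k$ of them. Let $\pi_n=(1-1/n)^n$, which increases from $1/4$ at $n=2$ to $1/e$.

\begin{theorem}\label{thm:lower}
Let $n\ge2$. For every finite auction there are a product prior $F$, a trade mechanism, and a PBE of the combined market under full disclosure whose welfare is at most
\begin{enumerate}
\item[(a)] $(1-\pi_n/4)\,\wel(F)$, with all $\theta_i\in\{1/2,1\}$;
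\item[(b)] $(1-\pi_n)\,\wel(F)$, with all $\theta_i\in\{0,1\}$, if the auction always sells all items;
\item[(c)] $(1/n+o(1))\,\wel(F)$, for single-minded agents and $m\to\infty$ distinct items, if the auction always sells all items.
\end{enumerate}
\end{theorem}

All three parts follow from one lemma, proved in Appendix~\ref{app:replay}.

\begin{lemma}\label{lem:replay}
Let $n\ge 2$, and let $\sigma$ be a BNE of a finite auction run in isolation, under a product prior $F^0$ with finite support. Let $x$ be its random allocation and $\wel(\sigma)$ its welfare. Let $\tilde v$ be independent of $x$ and have any joint distribution with marginals $F^0_i$. Then there are a product prior $F$ supported within the support of $F^0$, a trade mechanism, and a PBE under full disclosure whose welfare is at most
\[
\wel(F)-\bigl(\E[\opt(\tilde v\mid x)]-\wel(\sigma)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
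In each part we choose $F^0$ and let $\sigma$ be a BNE in isolation, which exists because the game is finite.

(a) Let $\theta_i=1$ with probability $1/n$ and $\theta_i=1/2$ otherwise. In $\tilde v$, one uniformly random agent has $\theta_i=1$. Let $Z$ be the fraction of the items sold under $\sigma$, and let $\beta=\E[Z\cdot\one\{\text{all }\theta_i=1/2\}]$. Under $F^0$ and an aftermarket that never trades, the loss is at least $(\pi_n-\beta)/2$. Lemma~\ref{lem:replay} gives an equilibrium with loss at least $\E[Z]-\wel(\sigma)\ge\beta/2$. One of these is at least $\pi_n/4$, and the optimal welfare is at most $1$.

(b) Replace the value $1/2$ by $0$. Then $\opt(\tilde v\mid x)=1$ and $\wel(\sigma)\le1-\pi_n$, so the loss is at least $\pi_n$.

(c) Agent $i$ has value $1$ for the supersets of a set $S_i$, and is worth nothing if $S_i$ is empty. Under $F_i^0$, each item lies in $S_i$ independently with probability $1/n$. With probability $1-o(1)$ every two of these sets intersect, so $\wel(\sigma)\le1+o(1)$. In $\tilde v$, put each item in the set of one uniformly random agent. Then $\E[\opt(\tilde v\mid x)]=n-o(1)$. The loss is at least $n-1-o(1)$, and the optimal welfare is at most $n$.
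\end{proof}

\paragraph{Discussion.}
By part (b), the discriminatory auction's $1-1/e$ cannot be improved uniformly in $n$ by a finite auction that sells everything and tolerates full disclosure. By part (c), with complements such an auction does no better than giving all items to a random agent. Part (a) shows that no argument indifferent to disclosure, and in particular no smoothness argument, can approach full efficiency. The equilibria may be mixed, and we do not claim that they avoid weakly dominated strategies.

\section{Near-Full Efficiency via Sealed Assessments}\label{sec:main}

For each agent $i$, fix a finite set $B_i$ of valuations that she may bid. Fix $R>0$ with $R\ge\opt(t)$ for every bid profile $t$, and fix $\delta\in(0,1/2]$. A \emph{history} for agent $i$ is an element of $H_i=B_1\times\dots\times B_{i-1}$.

\begin{definition}[Buyout auction]
For every $h\in H_i$, agent $i$ submits a \emph{bid} $t_i(h)\in B_i$ and an \emph{assessment} $r_i(h)\in[0,R]$. The auctioneer proceeds as follows, using independent coins.
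\begin{enumerate}
\item \emph{Start.} With probability $1-\delta$, set $s=1$. Otherwise draw a uniformly random pair $(s,h)$ with $h\in H_s$, and set $(t_1,\dots,t_{s-1})=h$. Agents $i<s$ are \emph{skipped} and pay nothing.
\item \emph{Calls.} For $i=s,\dots,n$, \emph{call} agent $i$ at $h=(t_1,\dots,t_{i-1})$, and set $t_i=t_i(h)$ and $r_i=r_i(h)$. With probability $\delta(1-r_i/R)$, \emph{buy her out}: pay her $(R+r_i)/2$, cancel the sale, and stop.
\item \emph{Bonuses.} With probability $\delta$, cancel the sale, pay each called agent $i$ the amount $\frac{1-\delta}{\delta}\,r_{i+1}$, where $r_{n+1}=0$, and stop.
\item \emph{Sale.} Allocate all items according to a maximizer $x$ of $t(x)$, with a fixed rule for ties. Each called agent $i$ pays $t_i(x_i)-m_i$, where
\[
m_i=\opt(t_1,\dots,t_i)-\opt(t_1,\dots,t_{i-1})\ge0 .
\]
Publish the \emph{transcript} $(s,t)$.
\end{enumerate}
After a cancellation no item is allocated.
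\end{definition}

Step 3 is worth the same in expectation as a bonus of $r_{i+1}$ paid at the sale. We pay it after a cancellation so that payments at a sale depend only on the transcript. Step 1 makes every history occur with positive probability. The auction can also be run in rounds. Agent $i$ is then told $h$, but not $s$, and replies with one bid and one number. The strategic form is the same.

\begin{definition}
A signaling protocol is \emph{sealed} if, after a sale, every agent learns the transcript and the signals depend only on the transcript, the valuations, and independent noise. After a cancellation the signals are arbitrary.
\end{definition}

Thus the bids that were used, all payments, and even the true valuations may become public.\footnote{The auction also works when agents see only the allocation and their own payments. At a sale, add $\pm c(s,t)$ with a fair random sign to each payment. For generic small constants $c(s,t)$, each agent's payment identifies the transcript, and expected payments do not change.} Agents may tell each other their assessments, but they cannot prove them.

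\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$ and $\delta=\epsilon/(4n^2)$. Let $F$ be any product prior, and let $v_i\mapsto\fl{v_i}\in B_i$ be any measurable rounding with $\fl{v_i}\le v_i$ on every bundle. For every sealed signaling protocol and every trade mechanism, every BNE of the combined market formed with the buyout auction has welfare at least
\[
(1-\epsilon)\;\E_{v\sim F}\bigl[\opt(\fl{v_1},\dots,\fl{v_n})\bigr].
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. To see its structure, ignore the effects of order $\delta$. Let $w_i=v_i(y_i)-q_i$ be what agent $i$ takes away from the aftermarket. The buyout makes her report
\[
r_i=\E\bigl[w_i-t_i(x_i)+m_i+r_{i+1}\bigr],
\]
where the expectation is conditional on her information. If she bids $\fl{v_i}$ and opts out, then $w_i\ge t_i(x_i)$. So at every history her assessment is at least her truthful marginal contribution plus the expected assessment that would follow it. By induction, $\E[r_1]$ is at least the optimal rounded welfare. On the other hand $\sum_im_i=\opt(t)=\sum_it_i(x_i)$. Adding the displayed equations therefore gives $\E[r_1]=\E[\sum_iw_i]$, which is at most the equilibrium welfare. The argument never claims that bids are truthful, or that the aftermarket is idle.

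\begin{corollary}
For every $\epsilon>0$, a prior-free buyout auction guarantees the following welfare, for all product priors, sealed protocols, trade mechanisms and BNE:
\begin{itemize}
\item $(1-\epsilon)\wel(F)$, if valuations come from a known finite set, or if all nonzero values lie in a known interval $[1,H]$;
\item $(1-\epsilon)\wel(F)-\epsilon$, if all values lie in a known interval $[0,H]$.
\end{itemize}
\end{corollary}

\begin{proof}
For a finite set, let $B_i$ be that set. For $[1,H]$, round nonzero values down to powers of $1+\epsilon/2$ and apply Theorem~\ref{thm:main} with $\epsilon/2$. For $[0,H]$, round down to multiples of $\epsilon/n$.
\end{proof}

\subsection{Extension: Finite Actions and Existence of Equilibria}

Theorem~\ref{thm:main} is not vacuous. Suppose that the prior has finite support, the aftermarket has finitely many actions, and signals after a sale take finitely many values. Let everyone opt out after a cancellation. No agent gains by deviating there, since the others pay nothing positive and the aftermarket has no deficit. What remains is a game with compact metric strategy sets and continuous payoffs. Such a game has a mixed equilibrium \citep{gl52}.

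We can also restrict assessments to a grid $\{0,\eta,2\eta,\dots,R\}$. This makes the auction finite and lowers the guarantee by at most $n\eta$ (Appendix~\ref{app:main}). So Theorems~\ref{thm:lower} and~\ref{thm:main} apply to the same class of auctions, and the difference between them is due to disclosure alone.

\section{Removing the Deficit}\label{sec:fees}

In the buyout auction every agent has nonnegative interim utility, but the seller pays for the bonuses. She can recover them through entry fees. Since she has no prior, we let another agent name each fee, and reward that agent for naming a low quantile of the payer's assessment. The payer then keeps only her information rent.

\begin{theorem}\label{thm:fees}
Let $n\ge2$ and $\epsilon\in(0,1)$. Suppose that each $v_i$ lies in the finite set $B_i$, that $\opt(t)\le1$ for all bid profiles, and that only the transcript is disclosed after a sale. There is a prior-free auction such that, for every product prior $F$, every trade mechanism and every BNE:
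\begin{enumerate}
\item[(i)] the welfare is at least $(1-\epsilon)\wel(F)$;
\item[(ii)] the seller's expected revenue is at least $-\epsilon$;
\item[(iii)] each agent's interim utility $u_i(v_i)$ satisfies $\E[\max\{0,-u_i(v_i)\}]\le\epsilon$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fees}. We do not know whether the guarantee of Theorem~\ref{thm:main} can be combined with exact individual rationality and payments that are always nonnegative.

\appendix

\section{Missing Proof for Full Disclosure}\label{app:replay}

\begin{proof}[Proof of Lemma~\ref{lem:replay}]
Let $\Theta_i$ be the support of $F_i^0$. Let $a=(a_1,\dots,a_n)$ be the random action profile under $\sigma$. Its coordinates are independent. Let $A_i$ be the support of $a_i$, and let $\rev$ be the expected revenue. For $\theta\in\Theta_i$, write $u_i(a_i;\theta)$ for the expected auction utility of action $a_i$ against $a_{-i}$. Let $V_i(\theta)$ be its maximum over all actions. Then
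\begin{equation}\label{eq:sigma}
\wel(\sigma)=\rev+\sum_i\E_{\theta\sim F_i^0}[V_i(\theta)].
\end{equation}
For each $a_i\in A_i$, fix a valuation $\tau_i=\tau_i(a_i)\in\Theta_i$ for which $a_i$ is a best response.

\paragraph{Choosing the true valuations.}
Among all profiles of maps $f_i:A_i\to\Theta_i$, choose one that maximizes
\[
\Psi(f)=\E\Bigl[\opt(f(a)\mid x)-\sum_iV_i(f_i(a_i))\Bigr].
\]
We abbreviate $f_i(a_i)$ to $f_i$. Let $F_i$ be its distribution. Define the regret and the gains from trade by
\[
\rho_i(a_i)=V_i(f_i)-u_i(a_i;f_i)\ge0,\qquad
G(a,x)=\opt(f(a)\mid x)-\sum_if_i(x_i)\ge0 .
\]
Since $u_i(a_i;\tau_i)=V_i(\tau_i)$, we have
\begin{equation}\label{eq:regret}
\rho_i(a_i)=V_i(f_i)-V_i(\tau_i)+\E[\tau_i(x_i)-f_i(x_i)\mid a_i].
\end{equation}

\paragraph{The gains from trade cover the regrets.}
Take any sets $C_i\subseteq A_i$, and let $I(a)=\{i:a_i\in C_i\}$. Let $f'_i$ equal $\tau_i$ on $C_i$ and $f_i$ elsewhere. We have $f'(a)=f(a)$ when $I(a)$ is empty, and $\opt(f'(a)\mid x)\ge\sum_if'_i(x_i)$ always. So $\Psi(f')\le\Psi(f)$ gives
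\begin{align*}
\E\sum_{i\in I(a)}\bigl(V_i(f_i)-V_i(\tau_i)\bigr)
&\le\E\bigl[\opt(f(a)\mid x)-\opt(f'(a)\mid x)\bigr]\\
&\le\E\bigl[G\cdot\one\{I(a)\ne\emptyset\}\bigr]+\E\sum_{i\in I(a)}\bigl(f_i(x_i)-\tau_i(x_i)\bigr).
\end{align*}
By \eqref{eq:regret}, this says that
\[
\sum_i\E\bigl[\rho_i(a_i)\,\one\{a_i\in C_i\}\bigr]\le\E\bigl[G\cdot\one\{I(a)\neq\emptyset\}\bigr].
\]
This is Hall's condition for a transportation problem. Node $(i,a_i)$ has demand $\Pr[a_i]\,\rho_i(a_i)$. It can draw on every pair $(a,x)$ whose $i$th action is $a_i$, and that pair has supply $\Pr[a,x]\,G(a,x)$. By the max-flow min-cut theorem, there are shares $z_i(a,x)\ge0$ with
\[
\sum_iz_i(a,x)\le G(a,x),\qquad\E[z_i(a,x)\mid a_i]=\rho_i(a_i).
\]
Set the shares to zero at pairs of probability zero.

\paragraph{The aftermarket.}
The \emph{deal} at $(a,x)$ is no trade if all shares are zero. Otherwise let $p=\sum_iz_i/G\in(0,1]$. With probability $p$, the deal moves to an allocation $y$ attaining $\opt(f(a)\mid x)$ and charges $q_i=f_i(y_i)-f_i(x_i)-z_i/p$. With the remaining probability it does nothing. The payments sum to $G-G=0$, and an agent with valuation $f_i$ gains $z_i$ in expectation.

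In the aftermarket each agent either opts out or names an action profile. If all name the same $a$, the deal at $(a,x)$ is carried out. Otherwise there is no trade. This is a trade mechanism.

\paragraph{The equilibrium.}
Under $F=\times_iF_i$, an agent with valuation $\theta$ draws $a_i$ from its original distribution conditioned on $f_i(a_i)=\theta$. The action profile thus has the same distribution as under $\sigma$. After disclosure, all agents name the true $a$ if $a\in\times_iA_i$ and the valuations equal $f(a)$. Otherwise all opt out. Since $n\ge2$, a unilateral deviation in the aftermarket leads to no trade, so play is optimal after every disclosure.

In the auction, an action $a_i\in A_i$ with $f_i(a_i)=\theta$ gives valuation $\theta$ the utility $u_i(a_i;\theta)+\rho_i(a_i)=V_i(\theta)$. Any other action leads to no trade and gives at most $V_i(\theta)$. So we have a PBE, and its welfare is $\rev+\sum_i\E[V_i(f_i)]$.

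Since $\wel(F)\ge\E[\opt(f(a)\mid x)]$, the loss is at least $\Psi(f)-\rev$. Finally, $\Psi(f)$ is at least the value of $\Psi$ at the constant maps $\tilde v$, for every realization of $\tilde v$. Averaging over $\tilde v$ and using \eqref{eq:sigma} gives $\Psi(f)-\rev\ge\E[\opt(\tilde v\mid x)]-\wel(\sigma)$.
\end{proof}

\section{Missing Proofs for the Buyout Auction}\label{app:main}

Fix a prior, a sealed protocol, a trade mechanism and a BNE. Let $\omega_i$ consist of agent $i$'s valuation and the plan that her strategy draws. The $\omega_i$ are independent, and almost surely each plan is a best response. Let $w_i=v_i(y_i)-q_i$, and let $\one_S$ be the indicator of a sale.

Let $\mu_{i,h}$ be the probability that agent $i$ is called at $h$. It is positive because of the random start. This event depends only on $\omega_1,\dots,\omega_{i-1}$ and the auctioneer's coins. Let $K_{i,h}$ be the event that she is called at $h$ and is not bought out. Define
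\[
U_i(h)=\E\bigl[\one_S\,\bigl(w_i-t_i(x_i)+m_i+r_{i+1}\bigr)\;\big|\;\omega_i,\ K_{i,h}\bigr].
\]
Both $U_i(h)$ and $r_i(h)$ are functions of $\omega_i$. Set $r_{n+1}(\cdot)=0$ and $\gamma=(1-\delta)^n$. We say that a transcript \emph{passes through} $(i,h)$ if $s\le i$ and $(t_1,\dots,t_{i-1})=h$.

\subsection{Assessments are Truthful}

\begin{lemma}\label{lem:truth}
Almost surely, for every $i$ and every $h\in H_i$:
\begin{enumerate}
\item[(a)] $\E[(1-\one_S)w_i\mid\omega_i]=0$ and $\E[\one_S\one\{i<s\}\,w_i\mid\omega_i]\ge0$.
\item[(b)] The bid $t_i(h)$ and agent $i$'s aftermarket behavior at transcripts passing through $(i,h)$ jointly maximize $U_i(h)$.
\item[(c)] With $b=\fl{v_i}$, we have $U_i(h)\ge\gamma\bigl(\opt(h,b)-\opt(h)+\E_{\omega_{i+1}}[r_{i+1}(h,b)]\bigr)\ge0$.
\item[(d)] $r_i(h)=\min\{U_i(h),R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Agent $i$ observes whether the sale was cancelled and whether she was skipped. She can opt out on either event without changing the rest of her plan. So both expectations in (a) are nonnegative. After a cancellation nobody holds an item, so $\sum_iw_i=-\sum_iq_i\le0$. Hence the first expectation is zero almost surely, for every $i$.

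Call the expected utility of a plan, with the term $(1-\one_S)w_i$ omitted, its \emph{reduced payoff}. Any plan, once modified to opt out after a cancellation, earns at least its reduced payoff. By (a), the equilibrium plan earns exactly its reduced payoff. Therefore the equilibrium plan almost surely maximizes the reduced payoff.

Given that nobody is bought out, the expected bonus in step 3 is $(1-\delta)r_{i+1}$, and a sale has probability $1-\delta$. So the bonus may be counted as $\one_S\,r_{i+1}$, and the reduced payoff is
\begin{equation}\label{eq:reduced}
\E\bigl[\one_S\one\{i<s\}\,w_i\mid\omega_i\bigr]+\sum_{h\in H_i}\mu_{i,h}\;g\bigl(U_i(h),r_i(h)\bigr),
\end{equation}
where
\begin{align*}
g(U,r)&=\Bigl(1-\delta+\frac{\delta r}{R}\Bigr)U+\delta\Bigl(1-\frac rR\Bigr)\frac{R+r}{2}\\
&=(1-\delta)U+\frac{\delta(R^2+U^2)}{2R}-\frac{\delta(r-U)^2}{2R}.
\end{align*}

We now use secrecy. Conditioned on $K_{i,h}$, the distribution of $s$ and $\omega_{-i}$ does not depend on agent $i$'s plan. After a sale, the allocation, payments and signals depend on the submitted tables only through the transcript. So, for a fixed valuation, $U_i(h)$ depends on her plan only through $t_i(h)$ and her behavior at transcripts passing through $(i,h)$. In particular, it does not depend on any of her assessments. The first term of \eqref{eq:reduced} depends only on her behavior at transcripts with $s>i$. These sets of transcripts are disjoint, so she maximizes each term of \eqref{eq:reduced} separately. Since $\mu_{i,h}>0$ and $g(U,r)$ is strictly increasing in $U$ for each $r\in[0,R]$, part (b) follows.

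For (c), let her bid $b$ at $h$ and opt out at transcripts passing through $(i,h)$. Given the others' actions, the expectation of $w_i-b(x_i)$ is then at least $v_i(x_i)-b(x_i)\ge0$. The remaining terms $m_i=\opt(h,b)-\opt(h)$ and $r_{i+1}(h,b)$ are nonnegative. Given $K_{i,h}$ and all of $\omega$, a sale has probability at least $(1-\delta)^{n-i+1}\ge\gamma$. Also $\omega_{i+1}$ is independent of $\omega_i$ and $K_{i,h}$. So this deviation achieves the bound in (c), and (b) completes the argument.

Finally, $g(U,\cdot)$ is uniquely maximized at the point of $[0,R]$ closest to $U$. Since $U_i(h)\ge0$, this gives (d).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The first assessment is large.}
For $h\in H_i$, let
\[
D_i(h)=\E\bigl[\opt(h,\fl{v_i},\dots,\fl{v_n})\bigr]-\opt(h),
\]
and let $D_{n+1}=0$. We show by backward induction that, for every $h\in H_i$,
\begin{equation}\label{eq:induction}
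\E[r_i(h)]\ge\gamma^{\,n-i+1}D_i(h).
\end{equation}
The case $i=n+1$ is trivial. For $i\le n$ and $b=\fl{v_i}$, Lemma~\ref{lem:truth}(c) and the induction hypothesis at $(h,b)$ give
\[
U_i(h)\ge\gamma^{\,n-i+1}\bigl(\opt(h,b)-\opt(h)+D_{i+1}(h,b)\bigr).
\]
The right side is at most $R$, so by Lemma~\ref{lem:truth}(d) the same bound holds for $r_i(h)$. Taking the expectation over $v_i$, and using independence, gives \eqref{eq:induction}. In particular, at the empty history,
\[
\E[r_1(\emptyset)]\ge\gamma^nW,\qquad\text{where }W=\E[\opt(\fl{v_1},\dots,\fl{v_n})].
\]

\paragraph{The first assessment is realized.}
At a sale, let $N_i=w_i-t_i(x_i)+m_i+r_{i+1}$ for $i\ge s$. The $m_i$ and the assessments telescope, and $\opt(t)=\sum_it_i(x_i)$. Therefore
\[
\sum_{i\ge s}w_i=\sum_{i\ge s}(N_i-r_i)+r_s+\Bigl(\opt(t_1,\dots,t_{s-1})-\sum_{i<s}t_i(x_i)\Bigr).
\]
The last bracket is nonnegative. By Lemma~\ref{lem:truth}(d), for every $i$ and $h$,
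\begin{equation}\label{eq:account}
\E[\one_S(N_i-r_i)\mid\omega_i,K_{i,h}]\ge U_i(h)-r_i(h)\ge0 .
\end{equation}
A sale with $s\le i$ lies in exactly one of the events $K_{i,h}$. Summing over $i$ and $h$ therefore shows that the terms $N_i-r_i$ have nonnegative total expectation.

Given $\omega$, a sale with $s=1$ has probability at least $(1-\delta)^{n+2}$. Hence
\begin{equation}\label{eq:final}
\E\Bigl[\one_S\sum_{i\ge s}w_i\Bigr]\ge\E[\one_S\,r_s]\ge(1-\delta)^{n+2}\,\E[r_1(\emptyset)]\ge(1-\delta)^{n^2+n+2}\,W\ge(1-4n^2\delta)\,W .
\end{equation}
The skipped agents contribute a nonnegative amount by Lemma~\ref{lem:truth}(a). By weak budget balance, the welfare is at least $\E[\one_S\sum_iw_i]$. So it is at least $(1-\epsilon)W$. \qed

\paragraph{Assessments on a grid.}
With a grid of mesh $\eta$, parts (a)--(c) of Lemma~\ref{lem:truth} are unchanged. In (d), $r_i(h)$ is now within $\eta/2$ of $\min\{U_i(h),R\}$. This costs at most $\eta/2$ per agent in \eqref{eq:induction} and again in \eqref{eq:account}, for a total of $n\eta$.

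\section{Missing Proof for Entry Fees}\label{app:fees}

\begin{proof}[Proof of Theorem~\ref{thm:fees}]
Take $R=7n$, $\delta=\epsilon/(11n^2)$ and $\alpha=\epsilon/(14n)$. Agent $i+1$, or agent $1$ if $i=n$, also names a \emph{fee} $\phi_i(h)\in[0,R]$ for each $h\in H_i$. Agent $i$ owes $\phi_i(h)$ if she is called at $h$. The agent who names these fees owes the \emph{score}
\[
\frac{\alpha}{|H_i|}\sum_{h\in H_i}\Bigl(\alpha\bigl(r_i(h)-\phi_i(h)\bigr)^++(1-\alpha)\bigl(\phi_i(h)-r_i(h)\bigr)^+\Bigr),
\]
which is at most $\alpha R$.

With probability $1-\delta$, the buyout auction is run and these debts are ignored. With probability $\delta$, the auctioneer only simulates the calls, sells nothing, and collects the debts multiplied by $(1-\delta)/\delta$. This counts as a cancellation. Reduced payoffs are thus $1-\delta$ times those of a buyout auction in which fees and scores are paid unobserved. We omit this common factor below.

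An agent's expected fee does not depend on her plan. Her score depends on her plan only through the fees that she names, and those affect no other part of her payoff. So Lemma~\ref{lem:truth} and \eqref{eq:final} still hold, with $\fl{v_i}=v_i$. This proves (i), since $(1-\delta)(1-4n^2\delta)\ge1-\epsilon$. The expected score is minimized exactly at $\alpha$-quantiles, so almost surely each named fee $\phi=\phi_i(h)$ satisfies
\begin{equation}\label{eq:quantile}
\Pr_{\omega_i}[r_i(h)<\phi]\le\alpha\le\Pr_{\omega_i}[r_i(h)\le\phi].
\end{equation}

\paragraph{Participation.}
We have $g(U_i(h),r_i(h))\ge g(U_i(h),R)=U_i(h)\ge r_i(h)$. By \eqref{eq:reduced}, the negative part of agent $i$'s utility given $\omega_i$ is therefore at most
\[
\alpha R+\sum_h\E\bigl[\one\{i\text{ is called at }h\}\,(\phi_i(h)-r_i(h))^+\mid\omega_i\bigr].
\]
The fee and the call are jointly independent of $\omega_i$. By \eqref{eq:quantile}, this expression has mean at most $2\alpha R=\epsilon$. Jensen's inequality gives (iii).

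\paragraph{Fees stay below the cap.}
Let $J$ be the public event of a sale whose transcript passes through $(i,h)$. Every agent can opt out on $J$. So $\E[w_j\one_J]\ge0$ for all $j$, and $X=\E[\one_Sw_i\mid\omega_i,K_{i,h}]$ is nonnegative. Since $\sum_jw_j\le1$,
\[
(1-\delta)\,\mu_{i,h}\,\E[X]\le\E[w_i\one_J]\le\Pr[J]\le\mu_{i,h}.
\]
Thus $\E[X]\le2$. Also $m_i\le1$, and $r_{i+1}(h')\le U_{i+1}(h')$ for all $h'$ if $i<n$. Backward induction gives $\E[U_i(h)]\le3(n-i+1)\le3n$.

By Markov's inequality, $\Pr[r_i(h)<R]\ge4/7>\alpha$, so \eqref{eq:quantile} forces $\phi_i(h)<R$. By \eqref{eq:quantile} and Lemma~\ref{lem:truth}(d), $\phi_i(h)$ is then at least the essential infimum $\underline U\ge0$ of $U_i(h)$.

\paragraph{Revenue.}
Let $Y=\E[\one_S\,v_i(y_i)\mid\omega_i,K_{i,h}]$. Signals do not depend on valuations. So agent $i$ with any other valuation can copy the bid and aftermarket behavior of $\omega_i$ at $h$, and she induces the same distribution of outcomes. Her value for the final bundle is nonnegative, so she obtains at least $U_i(h)-Y$. By Lemma~\ref{lem:truth}(b), $U_i(h)\le\underline U+Y$ almost surely. Writing $r=r_i(h)$, we get
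\[
g(U_i(h),r)-\phi_i(h)\le\Bigl(1-\delta+\frac{\delta r}{R}\Bigr)Y+\delta R .
\]
Summing over $h$ in \eqref{eq:reduced}, agent $i$'s expected utility is at most
\[
\E[\one_S\one\{i<s\}\,w_i]+\E[\one_S\one\{i\ge s\}\,v_i(y_i)]+\delta R .
\]
The seller's revenue is $\sum_i\E[\one_Sw_i]$ minus the sum of the expected utilities. By \eqref{eq:final} and $\wel(F)\le1$, it is at least
\[
(1-4n^2\delta)\wel(F)-\wel(F)-n\delta R\ge-11n^2\delta=-\epsilon .
\]
This proves (ii).
\end{proof}

\end{document}
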